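\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\g}{{\gamma}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\w}{{\omega}}

\begin{document}

\title{Chains of Linked Squares in Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of O'Donnol's theorem that every edge of a
spatial $K_{2n+1,2n+1}$ lies in a non-split link of $n$ components.
Two identities between mod $2$ cycles replace the case analysis, and
the link obtained is a chain. A separate argument shows that
$K_{2n,2n}$ is already intrinsically $n$-linked, which is best
possible.
\end{abstract}

\maketitle

\section{Introduction}

A link in $\R^3$ is \emph{non-split} if no $2$-sphere in its
complement has components of the link on both sides. A graph is
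\emph{intrinsically $n$-linked} if, however it is embedded in $\R^3$,
some $n$ disjoint cycles of it form a non-split link. The first
example for $n=2$ was $K_6$, found by Conway and Gordon \cite{CG} and
by Sachs \cite{Sa}, who also treated $K_{4,4}$. Robertson, Seymour,
and Thomas \cite{RST} later characterized the intrinsically
$2$-linked graphs.

Less is known for larger $n$. Flapan, Naimi, and Pommersheim
\cite{FNP} showed that $K_{10}$ is intrinsically $3$-linked while
$K_9$ is not, and with Foisy \cite{FFNP} they gave examples for every
$n$. O'Donnol \cite{OD} proved that $K_{2n+1,2n+1}$ is intrinsically
$n$-linked, and that the link can be made to pass through any given
edge. Drummond-Cole and O'Donnol \cite{DO} then showed that
$K_{\lfloor 7n/2\rfloor}$ is intrinsically $n$-linked.

In this paper we simplify the proof of O'Donnol's theorem. The only
earlier proof we know of is the one in \cite{OD}. It is an induction
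that trades one square of a link for two squares of a $K_{5,5}$. To
find those two squares it classifies the ways a curve can link
$K_{3,3}$, works through four cases for how these patterns fit
together, and appeals to Sachs's theorem on $K_{4,4}$. We keep the
induction, and replace the classification and the cases by two
observations about sums of edges mod $2$:
\begin{itemize}
\item a spatial $K_{4,4}$ is the sum of its linked pairs of squares;
\item a square in $K_{5,5}$ is the sum of four copies of $K_{4,4}$.
\end{itemize}
So a curve that links a square of $K_{5,5}$ links a $K_{4,4}$, and
therefore links a member of a linked pair. This is the entire
inductive step. The first observation restates the parity form of
Sachs's theorem, whose proof we include.

O'Donnol left open whether $K_{2n,2n}$ or $K_{2n,2n+1}$ is
intrinsically $n$-linked when $n>2$ \cite[Remark 1]{OD}, and we have
found no answer in the literature. After the proof of her theorem is
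complete, we show in Theorem \ref{thm2} that both are.

\section{Key Lemmas}

Embeddings are piecewise linear, and \emph{disjoint} means having no
common point. A \emph{square} is a cycle of length four. For a
subgraph $S$ of $G$, we write $G-S$ for the graph left after deleting
the \emph{vertices} of $S$. In particular, for an edge $e$, both ends
of $e$ are deleted in $G-e$.

We identify a subgraph with the sum of its edges mod $2$. The
complete bipartite graph with parts $U$ and $V$ is written
$U\times V$. This product is additive in $U$ and in $V$, where sets
are added by symmetric difference. A subgraph with all degrees even,
such as a square or a $K_{4,4}$, is a mod $2$ cycle. For disjoint mod
$2$ cycles $C$ and $D$ in $\R^3$, the mod $2$ linking number
$\w(C,D)\in\mathbb{Z}/2$ counts the crossings of $C$ over $D$ in a
regular projection. It is symmetric, and additive in each argument.
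We say that $C$ \emph{links} $D$ if $\w(C,D)=1$. Thus a curve that
links a sum of cycles in its complement links one of the summands.

A \emph{linked pair} is an unordered pair of disjoint squares that
link. The \emph{linking graph} of a link has the components as its
vertices, two being adjacent when they link. Curves separated by a
sphere have linking number zero, so a link with connected linking
graph is non-split.

For Theorem \ref{thm1} we need only the case $m=2$ of the first
lemma. That case goes back to Sachs \cite{Sa}, and the count below is
the one used for it by Zimin \cite{Zi}.

\begin{lem}\label{lemparity}
Let $H=K_{2m,2m}$ be embedded in $\R^3$, and let $M\subset H$ be a
copy of $K_{3,3}$. Then $\sum_S\w(S,H-S)=1$, where $S$ runs over the
squares of $M$.
\end{lem}

\begin{proof}
Fix a regular projection. A crossing of an edge $f$ over an edge $g$
is counted once for each square of $M$ that contains $f$ and is
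disjoint from $g$. There is no such square unless $f$ lies in $M$ and
is disjoint from $g$. In that case there are $4$, $2$ or $1$ of them,
according as $g$ has $0$, $1$ or $2$ ends in $M$. So the sum is the
parity of the number of crossings between disjoint edges of $M$.

This number is odd in every drawing of $K_{3,3}$, a classical fact of
van Kampen \cite{vK}. Indeed, redrawing one edge $f$ preserves its
parity, because the old and new arcs form a closed plane curve, which
crosses the closed curve $M-f$ an even number of times. By redrawing
each edge in turn we reach a copy of the usual drawing of $K_{3,3}$,
whose only crossing is between two disjoint edges.
\end{proof}

\begin{lem}\label{lemfour}
Let $H=K_{4,4}$ be embedded in $\R^3$. Then
\begin{equation}\label{eqfour}
H=\sum_{\{A,B\}}(A+B),
\end{equation}
summed over the linked pairs in $H$. Hence, if a closed curve $\g$ in
$\R^3\smallsetminus H$ links $H$, then $H$ contains a linked pair
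$\{A,B\}$ such that $\g$ links $A$.
\end{lem}

\begin{proof}
The pairs of disjoint squares that use a given edge $e$ are the pairs
$\{S,H-S\}$ with $S$ a square of $H-e\cong K_{3,3}$. By Lemma
\ref{lemparity}, an odd number of these are linked. So every edge has
coefficient $1$ on the right of \eqref{eqfour}. The last statement
follows by additivity of $\w$.
\end{proof}

\begin{lem}\label{lemfive}
Let $G=K_{5,5}$ be embedded in $\R^3$, and let $\g$ be a closed curve
in $\R^3\smallsetminus G$ that links a square $J$ of $G$. Then $G$
contains a linked pair $\{A,B\}$ such that $\g$ links $A$.
\end{lem}

\begin{proof}
Write $G=X\times Y$ and $J=\{x_1,x_2\}\times\{y_1,y_2\}$, and put
$U_i=X\smallsetminus\{x_i\}$ and $V_i=Y\smallsetminus\{y_i\}$. Then
$U_1+U_2=\{x_1,x_2\}$ and $V_1+V_2=\{y_1,y_2\}$, so
\begin{equation}\label{eqfive}
J=(U_1+U_2)\times(V_1+V_2)=\sum_{i,j\in\{1,2\}}U_i\times V_j.
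\end{equation}
Therefore $\g$ links one of the four graphs
$U_i\times V_j\cong K_{4,4}$, and Lemma \ref{lemfour} applies.
\end{proof}

\section{Main results}

A \emph{chain} is a sequence of pairwise disjoint squares in which
each links the next. We put no condition on squares that are not
consecutive. A chain has connected linking graph, so it is a
non-split link.

\begin{thm}[O'Donnol]\label{thm1}
For each $n>1$, the graph $K_{2n+1,2n+1}$ is intrinsically
$n$-linked. In fact, each of its embeddings in $\R^3$ contains a chain
of $n$ squares.
\end{thm}

\begin{proof}
By \eqref{eqfour}, any $K_{4,4}$ subgraph contains a chain $S_1,S_2$.
Suppose we have a chain $S_1,\dots,S_k$ with $2\le k<n$. Deleting the
vertices of $S_1,\dots,S_{k-1}$ leaves $2n+1-2(k-1)\ge5$ vertices in
each part, so $S_k$ lies in a $K_{5,5}$ disjoint from these squares.
Lemma \ref{lemfive}, with $\g=S_{k-1}$ and $J=S_k$, gives a linked
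pair $\{A,B\}$ in this $K_{5,5}$ such that $S_{k-1}$ links $A$. Then
$S_1,\dots,S_{k-1},A,B$ is a chain of $k+1$ squares. We repeat until
there are $n$ squares.
\end{proof}

\begin{cor}[O'Donnol]\label{coredge}
Let $n>1$. In any embedding of $K_{2n+1,2n+1}$ in $\R^3$, each edge
$e$ lies in a non-split $n$-component link.
\end{cor}

\begin{proof}
By \eqref{eqfour}, applied to a $K_{4,4}$ containing $e$, we may start
the construction above with $e$ in $S_1$. The square $S_1$ is never
replaced.
\end{proof}

\begin{rem}
This completes the proof of O'Donnol's theorem. The spare vertex in
each part was needed only for \eqref{eqfive}. The rest of the paper
shows that, if we no longer ask for a chain or a prescribed edge, we
can do without these vertices by trading two squares for three.
\end{rem}

\begin{thm}\label{thm2}
For each $n>1$, every embedding of $K=K_{2n,2n}$ in $\R^3$ contains
$n$ disjoint squares with connected linking graph.
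\end{thm}

\begin{proof}
By Lemma \ref{lemparity}, some square $S$ links $K-S$. This settles
$n=2$, and together with Lemma \ref{lemfour} it settles $n=3$. Suppose
that the theorem first fails at some $n\ge4$, and fix an embedding for
which it fails.

Take $n-1$ disjoint squares in $K$ with connected linking graph, and
let $J_1,J_2$ be two leaves of a spanning tree of that graph. Since
$n-1\ge3$, the other $n-3$ squares form a link $R$ with connected
linking graph, and each $J_i$ links a component $\g_i$ of $R$.
Possibly $\g_1=\g_2$. Write $K-R=X\times Y\cong K_{6,6}$. As $R$
cannot be completed to a link of the required kind, we have:
\begin{itemize}
\item[$(*)$] If $A,B,C$ are disjoint squares in $X\times Y$, and $A$
links $\g_1$ and $C$ links $\g_2$, then $B$ links neither $\g_1$ nor
$A$.
\end{itemize}
We will deduce that some $K_{4,4}$ has no linked pair.

Partition $X$ into pairs $X_1,X_2,X_3$ and $Y$ into pairs
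$Y_1,Y_2,Y_3$, with $J_i=X_i\times Y_i$ for $i=1,2$. By $(*)$ with
$C=J_2$, the curve $\g_1$ does not link both $X_1\times Y_3$ and
$X_3\times Y_1$. Exchanging the roles of $X$ and $Y$ if necessary, we
may assume it does not link $X_1\times Y_3$. Put $Z=Y_1\cup Y_3$, and
define additive functions on the subsets $U\subset X$ of even size by
\[
\lambda(U)=\w(\g_1,U\times Z),\qquad \mu(U)=\w(\g_2,U\times Y_2).
\]
Then $\lambda(X_1)=\mu(X_2)=1$. Fix $x_0\in X$ and give each $x\in X$
the color $\mu(\{x_0\}+\{x\})$. A pair $P\subset X$ has $\mu(P)=1$
exactly when its vertices have different colors, and we then call it
\emph{mixed}. Both colors occur, since $X_2$ is mixed. Within any set
where both colors occur, every pair is mixed or is a sum of two mixed
pairs.

Let $P$ be mixed. By Lemma \ref{lemfour} and $(*)$ with
$C=P\times Y_2$, the curve $\g_1$ does not link
$(X\smallsetminus P)\times Z$. That is, $\lambda(P)=\lambda(X)$. Hence
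$\lambda=\lambda(X)\mu$ on mixed pairs, and by additivity on all even
subsets. As $\lambda(X_1)=1$, we get $\lambda(X)=1$ and $\lambda=\mu$.
So $X_1$, $X_2$ and $X_3=X+X_1+X_2$ are all mixed, and each color
occurs three times.

Now split $Z$ into any two pairs $V,W$, and let $P,Q$ be disjoint
mixed pairs. We claim that
\begin{equation}\label{eqzero}
\w(P\times V,\,Q\times W)=0.
\end{equation}
The remaining pair $P'$ of $X$ is mixed, so $(*)$ applies with
$C=P'\times Y_2$. If $P\times V$ linked $Q\times W$, then by $(*)$
neither would link $\g_1$. Since $\lambda(P)=\lambda(Q)=1$, both
$P\times W$ and $Q\times V$ would then link $\g_1$, contrary to $(*)$.
This proves the claim.

Both colors occur in $X\smallsetminus P$, so by additivity
\eqref{eqzero} holds for every mixed $P$ and every pair $Q$ disjoint
from $P$. Finally, let $T\subset X$ consist of three vertices of one
color and one of the other. However $T$ is split into two pairs, one
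of them is mixed. So $T\times Z\cong K_{4,4}$ has no linked pair,
contradicting \eqref{eqfour}.
\end{proof}

\begin{cor}
For $n>1$, the graph $K_{r,s}$ is intrinsically $n$-linked if and only
if $r\ge2n$ and $s\ge2n$. In particular $K_{2n,2n,1}$ is intrinsically
$n$-linked, as stated in \cite[Theorem 2]{OD}.
\end{cor}

\begin{proof}
A cycle in $K_{r,s}$ uses at least two vertices of each part, so $n$
disjoint cycles require $r,s\ge2n$. Conversely, every graph containing
$K_{2n,2n}$ is intrinsically $n$-linked by Theorem \ref{thm2}.
\end{proof}

\section{Acknowledgment}

The idea of trading an end square for two squares of a $K_{5,5}$, and
of keeping the first square fixed to obtain Corollary \ref{coredge},
is O'Donnol's \cite{OD}. Using the additivity of linking numbers to
find new linked cycles is a standard method, applied for example in
\cite{FNP}.

\end{document}
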